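\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Sp}{{\mathcal S}}
\newcommand{\A}{{\mathcal A}}

\begin{document}
\title[Sparse domination by a Vitali-type selection]
{On pointwise sparse domination by a Vitali-type selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Lacey and Hyt\"onen--Roncal--Tapiola
that Calder\'on--Zygmund operators with Dini kernels are dominated pointwise by
sparse operators. The sparse family comes from one greedy choice of disjoint
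sets, as in Vitali's covering lemma. This replaces the Calder\'on--Zygmund
decomposition, the packing estimate, the infinite iteration and the
local-to-global step of the earlier short proofs.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is the sparse bound for Calder\'on--Zygmund operators.
It first appeared, as a norm inequality, in A.~Lerner's proof \cite{Le1} of the
$A_2$ theorem of T.~Hyt\"onen \cite{H}. Pointwise versions for log-Dini kernels
are due to J.~Conde-Alonso and G.~Rey \cite{CR} and to Lerner and F.~Nazarov
\cite{LN}. M.~Lacey \cite{La} reached all Dini kernels, and Hyt\"onen, L.~Roncal
and O.~Tapiola \cite{HRT} showed that the constant grows linearly with the Dini
norm.

Lerner \cite{Le2} found a short proof of the last result by means of a grand
maximal truncated operator. Later, Lerner and S.~Ombrosi \cite[Theorem~2.2]{LO}
dispensed with this operator, and theirs is the simplest earlier proof that we
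know. Its analytic input is a standard kernel estimate and the weak type $(1,1)$
of $T$ and of the maximal operator. The sparse bound is then obtained in four
steps. One applies the Calder\'on--Zygmund decomposition to the indicator of an
exceptional set in a cube, bounds the total measure of the stopping cubes,
iterates a recursive inequality infinitely many times, and glues the local
results along a partition of $\R^n$. This recursive scheme is still the usual
one; see \cite{BC} for a survey and \cite{Le3} for a recent instance.

We keep the analytic input and replace the four steps by one rule. By the weak
type, each dyadic cube $Q$ has a good subset $G_Q$, of at least half its measure,
on which $T(f\chi_{3Q})$ and $M(f\chi_{3Q})$ are controlled by the average of
$|f|$ over $3Q$. Going from large cubes to small ones, \emph{select a cube if its
good set misses the good sets of the cubes already selected}. The selected family
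is sparse by definition. A rejected cube shares a good point with a larger
selected cube, and one such point is enough to compare the two localizations of
$T$. The theorem follows from a finite telescoping sum and Lebesgue's
differentiation theorem.

Several ingredients are borrowed. The localizations $T(f\chi_{3Q})$ are those of
\cite{Le2}, and comparing two of them at a point that is good for both is the
idea of \cite{LO}. Cubes linked by intersecting large subsets occur, inside a
stopping time construction, in the proof of the oscillation estimate in
\cite[Section~10]{LN}. What we have not seen elsewhere is the use of Vitali's
selection on the good sets themselves, which removes the need to prove
sparseness.

The same selection handles maximal truncations and the non-integral operators of
\cite{Le2}; see Section~4.

\section{Main definitions}
\subsection{Sparse families and operators}
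All cubes are half-open, with sides parallel to the axes. We write $\ell_Q$ for
the side length of $Q$, $3Q$ for its concentric triple, and
$f_Q=\frac1{|Q|}\int_Qf$. The letter $c_n$ denotes dimensional constants, which
may change from line to line.

Let $0<\eta<1$. A family of cubes $\Sp$ is $\eta$-sparse if one can choose
pairwise disjoint measurable sets $E_Q\subset Q$, $Q\in\Sp$, with
$|E_Q|\ge\eta|Q|$. The associated sparse operator is
$$\A_{\Sp}f=\sum_{Q\in\Sp}f_Q\chi_Q.$$

As in \cite{LN}, we use a dyadic lattice $\D$ in which every bounded set lies in
a single cube. For example, take the cubes
$$2^k\big([0,1)^n+m+(-1)^k(\tfrac13,\dots,\tfrac13)\big),
\qquad k\in{\mathbb Z},\ m\in{\mathbb Z}^n;$$
one cube of side $2^k$ contains $(-2^k/3,2^k/3)^n$. The ancestors of $P\in\D$ are
the cubes of $\D$ that strictly contain it, and $\widehat P$ is the smallest of
them. Note that $\widehat P\subset 3P$, and that $P\subset Q$ implies
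$3P\subset 3Q$.

\subsection{$\omega$-Calder\'on--Zygmund operators}
Let $\omega:[0,1]\to[0,\infty)$ be increasing and subadditive, with
$\omega(0)=0$. An $\omega$-Calder\'on--Zygmund operator is a bounded linear
operator $T$ on $L^2(\R^n)$ such that
\begin{equation}\label{rep}
Tg(x)=\int_{\R^n}K(x,y)g(y)\,dy\quad\text{for a.e. }x\notin\supp g,
\end{equation}
where $|K(x,y)|\le C_K|x-y|^{-n}$ and, whenever $|x-y|>2|x-x'|$,
$$|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|
\le\omega\Big(\frac{|x-x'|}{|x-y|}\Big)\frac1{|x-y|^n}.$$
The Dini condition means that
$\|\omega\|_{\rm Dini}=\int_0^1\omega(t)\frac{dt}t$ is finite. Put
$$C_T=\|T\|_{L^2\to L^2}+C_K+\|\omega\|_{\rm Dini}.$$

Let $Mg(x)=\sup_{Q\ni x}|g|_Q$, the supremum being over all cubes. Apart from
Lebesgue's differentiation theorem, we quote only the classical weak type bounds
\begin{equation}\label{weak}
\|Mg\|_{L^{1,\infty}}\le c_n\|g\|_{L^1},\qquad
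\|Tg\|_{L^{1,\infty}}\le c_nC_T\|g\|_{L^1}
\end{equation}
(for the second, see \cite[Ch.~8.2]{G} and \cite[Appendix~A]{HRT}). The second
bound is what defines $T$ on $L^1$. Approximating $g$ by $g\chi_{\{|g|\le k\}}$
shows that (\ref{rep}) remains true for $g\in L^1$.

\section{The Lacey--Hyt\"onen--Roncal--Tapiola theorem}
We prove the theorem in the form given in \cite[Theorem~3.1]{Le2}, with the
sparseness constant obtained there.

\begin{theorem}\label{main}
Suppose that $\omega$ satisfies the Dini condition, that $T$ is an
$\omega$-Calder\'on--Zygmund operator, and that $f\in L^1(\R^n)$ has compact
support. Then there is a $\frac1{2\cdot3^n}$-sparse family $\Sp$ for which
\begin{equation}\label{dom}
|Tf|\le c_nC_T\,\A_{\Sp}|f|\quad\text{a.e. on }\R^n.
\end{equation}
\end{theorem}

The kernel enters through the following routine estimate.

\begin{lemma}\label{ker}
If $g\in L^1(\R^n)$, $P\in\D$, $x\in P$ and $z\in\widehat P$, then
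$$\Big|\int_{\R^n\setminus3P}K(x,y)g(y)\,dy
-\int_{\R^n\setminus3\widehat P}K(z,y)g(y)\,dy\Big|\le c_nC_TMg(z).$$
\end{lemma}

\begin{proof}
Let $d=\diam\widehat P$ and $B_k=\{y:|y-z|\le2^kd\}$, so that
$3\widehat P\subset B_1$. In both integrals the kernel is bounded by
$C_K\ell_P^{-n}$. Hence $B_1$ contributes at most $c_nC_KMg(z)$ to each of them.
Outside $B_1$ we have $|y-z|>2|x-z|$, so the remaining parts differ by at most
\[
\sum_{k\ge1}\frac{\omega(2^{-k})}{(2^kd)^n}\int_{B_{k+1}}|g|
\le c_n\|\omega\|_{\rm Dini}Mg(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $f\ne0$ and $C_T=1$. For $Q\in\D$ write $T_Q=T(f\chi_{3Q})$.
Since $\D$ is countable, we can discard one null set, from $\R^n$ and from all
the sets below, so that $T_Q=Tf$ whenever $\supp f\subset3Q$, and
\begin{equation}\label{diff}
T_Q(x)-T_P(x)=\int_{3Q\setminus3P}K(x,y)f(y)\,dy\qquad(x\in P\subset Q)
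\end{equation}
for all $P,Q\in\D$. By (\ref{weak}), there is a constant $a=a(n)$ such that the
sets
$$G_Q=\{z\in Q:\ |T_Q(z)|+M(f\chi_{3Q})(z)\le a|f|_{3Q}\}$$
satisfy $|G_Q|\ge\frac12|Q|$.

Let $\D_f$ consist of the cubes of $\D$ that do not contain $\supp f$. Each cube
has only finitely many ancestors in $\D_f$. We can therefore define
$\F\subset\D_f$ from the top down by the rule
$$Q\in\F\iff G_Q\cap G_R=\emptyset\ \text{ for every ancestor }R\in\F
\text{ of }Q.$$
The sets $G_Q$, $Q\in\F$, are pairwise disjoint. Hence $\Sp=\{3Q:Q\in\F\}$ is
$\frac1{2\cdot3^n}$-sparse.

Let $P\in\D$ with $\widehat P\in\D_f$. By the rule, there are a cube $Q\in\F$
containing $\widehat P$ and a point $z\in G_{\widehat P}\cap G_Q$ (take
$Q=\widehat P$ if $\widehat P\in\F$). Put $g=f\chi_{3Q}$. The cubes $3P$ and
$3\widehat P$ contain $z$ and lie in $3Q$, so
$$|f|_{3P}\le Mg(z)\quad\text{and}\quad
|T_{\widehat P}(z)|\le a|f|_{3\widehat P}\le aMg(z).$$
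By (\ref{diff}) and Lemma \ref{ker}, for $x\in P$,
$$|T_Q(x)-T_P(x)|\le|T_Q(z)-T_{\widehat P}(z)|+c_nMg(z)
\le|T_Q(z)|+c_nMg(z).$$
Since $z\in G_Q$, we conclude that
\begin{equation}\label{link}
|T_Q-T_P|+|f|_{3P}\le c_n|f|_{3Q}\quad\text{on }P.
\end{equation}

Starting from such a cube $P=P_0$, repeat the step $P\mapsto Q$ as long as the
parent of the current cube is in $\D_f$. This gives a finite chain
$P_0\subsetneq P_1\subsetneq\dots\subsetneq P_m$, where $m\ge1$,
$P_1,\dots,P_m\in\F$ and $\supp f\subset\widehat{P_m}\subset3P_m$. Thus
$Tf=T_{P_m}$, and (\ref{link}) shows that on $G_{P_0}$,
\begin{equation}\label{chain}
|Tf|\le a|f|_{3P_0}+\sum_{j=1}^m|T_{P_j}-T_{P_{j-1}}|
\le c_n\sum_{j=1}^m|f|_{3P_j}\le c_n\A_{\Sp}|f|.
\end{equation}

Every sufficiently small cube of $\D$ can serve as $P_0$. So the set where
(\ref{dom}) fails, with the constant from (\ref{chain}), occupies at most half of
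every such cube. By Lebesgue's differentiation theorem it has measure zero.
\end{proof}

\section{Remarks and complements}
\begin{remark}
The result of \cite{HRT} is stated for the maximal truncation
$$T^{\star}f(x)=\sup_{\varepsilon>0}
\Big|\int_{|y-x|>\varepsilon}K(x,y)f(y)\,dy\Big|.$$
Our family $\Sp$ dominates $T^{\star}f$ too, and neither Cotlar's inequality nor
the weak type of $T^{\star}$ is needed to see this. Keep the normalization
$C_T=1$. For a.e. $x$ and every $P\in\D$ containing $x$,
\begin{equation}\label{trunc}
\Big|\int_{\R^n\setminus3P}K(x,y)f(y)\,dy\Big|+|f|_{3P}\le c_n\A_{\Sp}|f|(x).
\end{equation}
If $\widehat P\in\D_f$, this follows by summing (\ref{link}) along the chain.
Otherwise the integral vanishes and $P$ contains the largest cube $R\in\D_f$ with
$x\in R$. Then $R\in\F$ and $\supp f\subset3R$, so
$|f|_{3P}\le|f|_{3R}\le\A_{\Sp}|f|(x)$.

Given $\varepsilon>0$, choose $P\ni x$ with $\ell_P/2\le\varepsilon<\ell_P$. By
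the size condition, the integral over $\{|y-x|>\varepsilon\}$ differs from the
one in (\ref{trunc}) by at most $6^n|f|_{3P}$. Hence (\ref{dom}) holds with
$T^{\star}f$ in place of $|Tf|$.
\end{remark}

\begin{remark}
The selection also yields the abstract result \cite[Theorem~4.2]{Le2}. For a
sublinear operator $T$, Lerner's grand maximal truncated operator is
$${\mathcal M}_Tf(x)=\sup_{Q\ni x}\,\esssup_{Q}|T(f\chi_{\R^n\setminus3Q})|.$$
Write $\langle f\rangle_{r,Q}=\big((|f|^r)_Q\big)^{1/r}$ and
$M_rf=M(|f|^r)^{1/r}$.

\begin{theorem}
Let $1\le q\le r<\infty$, and let $T$ be a sublinear operator for which
$L=\|T\|_{L^q\to L^{q,\infty}}+\|{\mathcal M}_T\|_{L^r\to L^{r,\infty}}$ is
finite. If $f\in L^r(\R^n)$ has compact support, then there is a
$\frac1{2\cdot3^n}$-sparse family $\Sp$ for which
$$|Tf|\le c_{n,q,r}L\sum_{Q\in\Sp}\langle f\rangle_{r,Q}\chi_Q
\quad\text{a.e. on }\R^n.$$
\end{theorem}

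To see this, assume that $L=1$ and let $G_Q$ be the subset of $Q$ where
$$|T(f\chi_{3Q})|+{\mathcal M}_T(f\chi_{3Q})+M_r(f\chi_{3Q})
\le a\langle f\rangle_{r,3Q}.$$
The weak type bounds and H\"older's inequality give $|G_Q|\ge\frac12|Q|$ for some
$a=a(n,q,r)$. Choose $\F$, and then $Q$ and $z$ for a given $P$, as before. Both
$\langle f\rangle_{r,3P}$ and $\langle f\rangle_{r,3\widehat P}$ are at most
$M_r(f\chi_{3Q})(z)\le a\langle f\rangle_{r,3Q}$. Splitting $3Q\setminus3P$ into
$3Q\setminus3\widehat P$ and $3\widehat P\setminus3P$, we get, a.e. on $P$,
\begin{align*}
|T(f\chi_{3Q\setminus3P})|
&\le{\mathcal M}_T(f\chi_{3Q})(z)+\inf_P{\mathcal M}_T(f\chi_{3\widehat P})\\
&\le a\langle f\rangle_{r,3Q}+6^{n/r}\langle f\rangle_{r,3\widehat P}
\le c_{n,q,r}\langle f\rangle_{r,3Q},
\end{align*}
where the infimum was estimated by the weak type of ${\mathcal M}_T$. These
bounds take the place of (\ref{link}). By sublinearity, (\ref{chain}) holds
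a.e. on $G_{P_0}$ with $L^r$ averages and with the terms
$|T(f\chi_{3P_j\setminus3P_{j-1}})|$ in the first sum. The density argument then
finishes the proof.
\end{remark}

\end{document}
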